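# A compact space of behaviours for continuous-time Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that finite Markov chains approximate all continuous-time Markov processes, uniformly, in a behavioural pseudometric. This pseudometric observes a process at an exponential time. It identifies the same states as the pseudometric of Chen, Clerc and Panangaden, which is its limit as the clock speeds up. The completion of the finite chains is compact and carries a universal strong Markov process. We construct it from a complete axiomatisation of a real-valued logic, in which one axiom scheme separates continuous from discrete time.

On compact state spaces, convergence in the pseudometric is Trotter–Kato convergence up to behavioural equivalence. For smooth elliptic diffusions, the Euler scheme converges with order one.

## 1 Introduction

Bisimulation says when two states behave alike, and a behavioural pseudometric says by how much they differ. For discrete-time Markov processes the theory is well developed. Probabilistic bisimulation [21] has a quantitative version, given both by a fixpoint and by a real-valued logic [3,8]. Finite systems are dense among all systems [7]. The logic has a complete axiomatisation, which is dual to a compact terminal object [12].

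Such a theory is needed even more in continuous time, since a diffusion usually has to be discretised before anything is computed about it. Gupta et al. [16] gave metrics for jump processes. Chen, Clerc and Panangaden defined bisimulation for Feller–Dynkin processes [4], then a pseudometric $\overline\delta$ [5], and then a variant based on trajectories [6]. Di Lavore et al. [9] study equivalences of these processes through graded coalgebras.

The motivation stated in [5] is to measure the error made by discretising. Its authors point out that $\overline\delta$ is hard to compute and to bound from above, and they suggest replacing its supremum over time by an integral. Some change is unavoidable: in $\overline\delta$, Brownian motion stays at a fixed positive distance from every finite chain (Section 9.1).

In this work we integrate against an exponential density. The resulting pseudometric $\rho$ gives a continuous-time counterpart of each discrete-time result above.

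1. **Same equivalence.** We have $\rho(x,y)=0$ if and only if $\overline\delta(x,y)=0$. Moreover, $\overline\delta$ is the increasing limit of $\rho$ as the clock speeds up (Theorems 1 and 7).
2. **Uniform finite approximation.** For each $\epsilon>0$ there is *one* finite chain such that every state of every process is within $\epsilon$ of one of its states. Its least size is a tower of exponentials of height $\Theta(\log(1/\epsilon))$ (Theorem 4).
3. **A universal process.** The completion of the finite chains is compact. It is the product of $[0,1]$ with the Poulsen simplex. This simplex carries a strong Markov process containing every process up to equivalence (Theorems 3 and 8).
4. **Axioms.** The discrete-time axioms and one further scheme are complete for continuous time. The supremum of a term over all processes can be approximated in exponential time (Theorems 5 and 6).
5. **Discretisation.** Convergence in $\rho$ matches the classical convergence of semigroups. The Euler scheme with step $h$ for a smooth elliptic diffusion has error $O(h)$ (Theorems 9 and 10).

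The definition of $\rho$ is that of van Breugel and Worrell [3], applied to the resolvent kernel. The work lies in showing that this one kernel loses nothing, in determining which discrete-time behaviours arise from it, and in approximating them by chains that are again continuous-time.

Several ideas come from elsewhere. The passage from axioms to a compact model follows Furber, Mardare and Mio [12]. Our additional axiom is an equational form of Hunt's complete maximum principle [18]. Compactifying one process by its resolvent is the Ray–Knight method [13], and Knight's prediction process [19] is an earlier universal Markov process. Bartl et al. [1] metrise the adapted topology of Hoover and Keisler [17] on filtered processes, and prove that random walks and Euler schemes converge in it. Their space is not compact, and their distance is defined by couplings of paths rather than by a fixpoint.

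**Outline of the paper.** Sections 2 and 3 are background. Section 4 defines $\rho$ and compares it with $\overline\delta$. Section 5 builds finite chains, Section 6 gives the axioms, and Section 7 describes the universal process. Section 8 treats discretisation, Section 9 gives examples, and Section 10 discusses limitations. Three computational proofs are in the appendices.

## 2 Mathematical background

We write $\|f\|$ for the supremum norm. A Markov kernel $K$ acts on bounded Borel functions by $Kf(x)=\int f\,dK(x)$. On a compact metric space $X$, weakly continuous kernels correspond to *Markov operators*, the positive linear operators on $C(X)$ that fix $1$.

### 2.1 Optimal transport

Let $m$ be a lower semi-continuous 1-bounded pseudometric on a Polish space $E$. We write $[f]_m$ for the Lipschitz constant of $f$ with respect to $m$. The transport cost $W(m)(\mu,\nu)$ is the least integral of $m$ over the couplings of $\mu$ and $\nu$. Thus $|\int f\,d\mu-\int f\,d\nu|\le [f]_m W(m)(\mu,\nu)$.

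If $m$ is continuous, then $W(m)$ is weakly continuous, and it is the maximum of $\int f\,d\mu-\int f\,d\nu$ over $f:E\to[0,1]$ with $[f]_m\le1$ [25, Theorems 5.10 and 5.20]. If continuous pseudometrics $m_k$ increase to $m$, then $W(m_k)$ increases to $W(m)$ [5, Section 2.3].

### 2.2 Vector lattices

Let $A$ be a vector lattice over $\mathbb Q$ with a strong unit $1$, so that each element lies between $-n$ and $n$ for some $n$. Let $X$ be the set of unit-preserving vector lattice homomorphisms $A\to\mathbb R$, with the topology of pointwise convergence. Put $\hat a(u)=u(a)$.

Yosida's theorem ([26]; see [15] for lattice-ordered groups, which covers rational scalars) states three facts. The space $X$ is compact Hausdorff. The functions $\hat a$ are dense in $C(X)$. Finally, $\hat a\le0$ if and only if $a\le\epsilon$ in $A$ for every rational $\epsilon>0$.

### 2.3 Ray resolvents

Let $X$ be a compact metric space. Suppose that $\gamma R_\gamma$ is a Markov operator on $C(X)$ for each $\gamma>0$, and that
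$$R_\gamma-R_{\gamma'}=(\gamma'-\gamma)R_\gamma R_{\gamma'}.\tag{1}$$
Suppose also that, for some $\beta>0$, the continuous functions $f\ge0$ satisfying $\gamma R_{\gamma+\beta}f\le f$ for all $\gamma$ separate points.

Ray's theorem [13] gives a unique semigroup of Markov kernels $(Q_t)_{t\ge0}$ such that, for $f\in C(X)$, the map $t\mapsto Q_tf(x)$ is right-continuous with Laplace transform $R_\gamma f(x)$. It is the semigroup of a strong Markov process with càdlàg paths. The kernel $Q_0$ need not be the identity. However, each $Q_0(x)$ is carried by the *non-branching* points, those $y$ with $Q_0(y)=\delta_y$.

## 3 Background on continuous-time Markov processes

### 3.1 The processes

**Definition 1** ([5]). A *continuous-time Markov process* (CTMP) consists of a locally compact Hausdorff space $E$ with a countable base, a Feller–Dynkin semigroup of weakly continuous probability kernels $(P_t)_{t\ge0}$, and a continuous function $obs:E\to[0,1]$. A *finite chain* is a CTMP with finitely many states.

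Fix $0<c<1$ and put $\lambda=\ln(1/c)$. Let $\delta_0(x,y)=|obs(x)-obs(y)|$ and
$$\mathcal F_c(m)(x,y)=\sup_{t\ge0}c^t\,W(m)(P_t(x),P_t(y)).$$
The pseudometric of [5] is $\overline\delta=\sup_n\mathcal F_c^n(\delta_0)$. It is the least lower semi-continuous fixpoint of $\mathcal F_c$ above $\delta_0$. States of different processes are compared in their disjoint union.

### 3.2 Observing at an exponential time

The resolvent $R_\gamma=\int_0^\infty e^{-\gamma t}P_t\,dt$ satisfies (1). The kernel $G_\gamma=\gamma R_\gamma$ is weakly continuous, and it gives the state at an independent exponential time of rate $\gamma$.

Fix a rate $\beta>0$ and write
$$G=G_\beta,\qquad T_s=sI+(1-s)G\quad(s>0).$$
Then (1) becomes
$$G=G_\gamma T_{\beta/\gamma}.\tag{2}$$

**Definition 2.** A *model* is a triple $M=(E,G,obs)$, where $E$ is Polish, $G$ is a weakly continuous Markov kernel, and $obs:E\to[0,1]$ is continuous. It is *divisible* if for every $s\in(0,1]$ there is a Markov kernel $K_s$ with $G=K_sT_s$. A *morphism* is a continuous map $\phi$ with $obs'\circ\phi=obs$ and $\phi_*G(x)=G'(\phi(x))$.

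By (2), every CTMP gives a divisible model, with $K_s=G_{\beta/s}$.

## 4 A pseudometric through a functional and a logic

### 4.1 Definition

Fix a discount factor $0<\kappa<1$. For a continuous 1-bounded pseudometric $m$ on a model, put
$$\mathcal R(m)(x,y)=\max\{\delta_0(x,y),\ \kappa\,W(m)(G(x),G(y))\}.$$
*Formulas* are given by
$$f::=q\mid obs\mid\min\{f,f\}\mid 1-f\mid f\ominus q\mid\kappa\Diamond f\qquad(q\in\mathbb Q\cap[0,1]).$$
They are interpreted as continuous functions $f^M:E\to[0,1]$, with $f\ominus q=\max\{0,f-q\}$ and $\Diamond f=Gf$.

The next statement is the discrete-time theorem of [3], adapted to our setting.

**Proposition 1.** The functional $\mathcal R$ has a unique continuous fixpoint $\rho$, and $\rho(x,y)=\sup_f|f(x)-f(y)|$, where $f$ ranges over formulas.

*Proof.* The functional is a $\kappa$-contraction of the complete space of continuous 1-bounded pseudometrics. Its fixpoint satisfies
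$$[Gf]_\rho\le[f]_\rho/\kappa.\tag{3}$$
By induction, every formula has $[f]_\rho\le1$. So the supremum $\ell$ over formulas is at most $\rho$, and in particular it is continuous.

Let $g:E\to[0,1]$ satisfy $[g]_\ell\le1$, and let $0<\theta<1$. For any $z,z'$, some formula has $|f(z)-f(z')|\ge\theta|g(z)-g(z')|$. Hence $\theta g$ is approximated by formulas uniformly on compact sets. This is the lattice approximation argument of [5, Section 5.3], which does not involve the modality.

Since $G(x)$ and $G(y)$ are tight, we get $\kappa\theta|Gg(x)-Gg(y)|\le\ell(x,y)$. Thus $\mathcal R(\ell)\le\ell$, and $\rho=\lim_n\mathcal R^n(\ell)\le\ell$. ∎

Morphisms preserve formulas, so they preserve $\rho$.

On a finite chain with generator $L$ we have $G=\beta(\beta I-L)^{-1}$ and $\mathcal R^n(0)\le\rho\le\mathcal R^n(0)+\kappa^n$. Each iteration solves $|E|^2$ transport problems, so $\rho$ is easy to bound from both sides.

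### 4.2 Comparing two models

**Lemma 1.** Let $M'$ and $M$ be models and let $\pi:E'\to E$ be Borel. Put $e_0=\|obs'-obs\circ\pi\|$ and
$$e_1=\sup\{\|G'(f\circ\pi)-(Gf)\circ\pi\|\ :\ f:E\to[0,1],\ [f]_\rho\le1\}.$$
Then $\rho(a,\pi a)\le e:=\max\{e_0,\ \kappa e_1/(1-\kappa)\}$ for every $a\in E'$.

*Proof.* We show by induction on formulas that $\|f^{M'}-f^M\circ\pi\|\le e$. The propositional connectives do not increase the error. For $\kappa\Diamond f$ it is at most $\kappa(e+e_1)\le e$. ∎

### 4.3 Comparison with $\overline\delta$

For $\beta>\lambda$, write $\rho_\beta$ for the pseudometric with rate $\beta$ and discount factor $\kappa=1-\lambda/\beta$. Its modality is $(\beta-\lambda)R_\beta$.

**Theorem 1.** On every CTMP, $\rho_\beta$ increases to $\overline\delta$ as $\beta\to\infty$.

*Proof.* Suppose that a pseudometric $m\ge\delta_0$ satisfies
$$[R_\beta f]_m\le[f]_m/(\beta-\lambda)\quad\text{for all bounded continuous }f.\tag{4}$$
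Then all formulas are 1-Lipschitz for $m$, so $\rho_\beta\le m$.

The fixpoint property of $\overline\delta$ gives $[P_tf]_{\overline\delta}\le e^{\lambda t}[f]_{\overline\delta}$. Integrating gives (4), so $\rho_\beta\le\overline\delta$.

For $\gamma>\beta$ we have $R_\beta=\sum_{n\ge0}(\gamma-\beta)^nR_\gamma^{n+1}$. By (3), $R_\gamma$ multiplies $[\cdot]_{\rho_\gamma}$ by at most $1/(\gamma-\lambda)$. Summing the series gives (4) for $m=\rho_\gamma$, so $\rho_\beta\le\rho_\gamma$.

Now put $m=\sup_\beta\rho_\beta$, and let $[f]_{\rho_\beta}\le1$ and $t>0$. For $\lambda+n/t\ge\beta$, the function
$$\left(\tfrac nt R_{\lambda+n/t}\right)^nf=\mathbb E[c^{\tau_n}P_{\tau_n}f]$$
is 1-Lipschitz for $m$ by (3). Here $\tau_n$ is a sum of $n$ independent exponential times of mean $t/n$. As $n\to\infty$, these functions converge pointwise to $c^tP_tf$. Therefore $c^tW(\rho_\beta)(P_t(x),P_t(y))\le m(x,y)$.

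Letting $\beta\to\infty$ gives $\mathcal F_c(m)\le m$. Since $m\ge\delta_0$, it follows that $\overline\delta\le m$. ∎

From now on, $\beta$ and $\kappa$ are again fixed and arbitrary.

## 5 Approximation by finite chains

Rounding $G$ to a finite set gives a stochastic matrix, but in general not the resolvent of a chain. We round the faster kernel $K_s$ instead.

Let $K$ be a finite stochastic matrix and let $0<s\le1$. The chain with generator $\beta\frac{1-s}{s}(K-I)$ has kernel $\tilde G=s(I-(1-s)K)^{-1}$. As $\tilde G$ is stochastic,
$$\|w-\tilde Gf\|\le s^{-1}\|w-sf-(1-s)Kw\|\quad\text{for all }f,w.\tag{5}$$

**Theorem 2.** Let $M$ be a divisible model and let $0<\eta\le1$. Suppose that every state is within $\rho$-distance $\eta$ of a finite set $S\subseteq E$. Then there is a finite chain on $S$ whose copy $\tilde a$ of each $a\in S$ satisfies
$$\rho(\tilde a,a)\le\frac{2\sqrt\eta}{1-\kappa}.$$

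*Proof.* Choose a Borel map $\pi:E\to S$ with $\rho(x,\pi x)\le\eta$. Put $s=\sqrt\eta$ and $K(a,b)=K_s(a,\pi^{-1}(b))$. Take the chain above, with $obs$ restricted to $S$.

Let $f:E\to[0,1]$ satisfy $[f]_\rho\le1$, and put $w=T_sf$. Since $Gf=K_sw$, we have
$$w=sf+(1-s)K_sw.$$
By (3), $[w]_\rho\le1/\kappa$, so $|K_sw-Kw|\le\eta/\kappa$ on $S$. By (5), $|w-\tilde Gf|\le\eta/(\kappa s)$ on $S$. Also $|w-Gf|\le s$.

Apply Lemma 1 to the inclusion $S\to E$. We have $e_0=0$ and $\kappa e_1\le\kappa s+\eta/s\le2\sqrt\eta$. ∎

For example, if $E\subset\mathbb R^d$ is compact and $\rho(x,y)\le C|x-y|$, then $O(\epsilon^{-2d})$ states give accuracy $\epsilon$. No assumption on the form of the generator is needed.

## 6 Axiomatising continuous time

### 6.1 The axioms

To state axioms we add linear structure. *Terms* are given by
$$f::=1\mid obs\mid f+f\mid qf\mid f\vee f\mid\Diamond f\qquad(q\in\mathbb Q).$$
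They denote bounded continuous functions, with $\vee$ the maximum and $\Diamond=G$. By (3), each term is Lipschitz for $\rho$, with a constant that does not depend on the model.

We abbreviate $f^+=f\vee0$ and $T_sf=sf+(1-s)\Diamond f$. An inequality $f\le g$ stands for the equation $f\vee g=g$. We write $\vdash$ for derivability in equational logic from the following axioms.

- **(V)** The equations of vector lattices over $\mathbb Q$, and $0\le obs\le1$.
- **(M)** $\Diamond$ is linear, $\Diamond1=1$, and $0\le\Diamond(f^+)$.
- **(CT)** $T_s\big((\Diamond f)^+\big)\le\Diamond\big((T_sf)^+\big)$ for each rational $s\in(0,1)$.

The first two groups are the discrete-time axioms of [12], for probability kernels and one observable. The third expresses continuous time.

**Lemma 2.**

(a) In a divisible model, (CT) holds for all bounded Borel $f$.

(b) Suppose that $E$ is compact and (CT) holds for all $f\in C(E)$. Then for every $s>0$, the operator $T_s$ is invertible on $C(E)$ and $GT_s^{-1}$ is a Markov operator. In particular, the model is divisible.

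*Proof.* (a) Iterating $G=sK_s+(1-s)K_sG$ gives $G=\sum_{n\ge1}s(1-s)^{n-1}K_s^n$. So $G$ commutes with $K_s$, and $T_sK_s=G$. By positivity,
$$(Gf)^+=(K_sT_sf)^+\le K_s\big((T_sf)^+\big).$$
Now apply the positive operator $T_s$.

(b) By continuity, (CT) holds for all real $s\in(0,1]$. If $T_sf\le0$, it gives $s(Gf)^++(1-s)G((Gf)^+)\le0$. Both summands are non-negative, so
$$T_sf\le0\ \Longrightarrow\ Gf\le0.\tag{6}$$
Applying (6) to $\pm f-\|T_sf\|$ gives $\|Gf\|\le\|T_sf\|$. Hence $s\|f\|\le2\|T_sf\|$.

If $T_s$ is invertible, its inverse therefore has norm at most $2/s$. Since $\|T_{s'}-T_s\|\le2|s'-s|$, the operator $T_{s'}$ is then invertible whenever $|s'-s|<s/4$. Starting from $T_1=I$, we reach every $s\in(0,1]$. The operator $GT_s^{-1}$ fixes $1$, and it is positive by (6).

For $s>1$, the inverse $T_s^{-1}=s^{-1}\sum_{n\ge0}(1-1/s)^nG^n$ is itself a Markov operator. ∎

### 6.2 The universal model

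**Theorem 3.** There is a divisible model $\mathbb U$ with the following properties.

(a) $\mathbb U$ is compact, and $\rho$ is a metric that induces its topology.

(b) Every divisible model has a unique morphism $\iota$ into $\mathbb U$.

(c) The images of the states of finite chains with rational rates and rational observables are dense.

Thus $\mathbb U$ is the completion both of the finite chains and of all CTMPs, after identifying states at distance zero.

*Proof.* Let $A$ be the set of terms modulo derivable equality. It is a countable vector lattice, and induction on terms shows that $1$ is a strong unit. Let $\mathbb U$ be its Yosida space, which is compact and metrisable.

If $\hat f\ge0$, then $\vdash f\ge-\epsilon$ for all rational $\epsilon>0$. By (M), $\vdash\Diamond f\ge-\epsilon$, so $\widehat{\Diamond f}\ge0$. Consequently $\hat f\mapsto\widehat{\Diamond f}$ is well defined, $\mathbb Q$-linear and positive, and it fixes $1$. It extends by density to a Markov operator $G$ on $C(\mathbb U)$.

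With the observable $\widehat{obs}$, we obtain a model in which each term $f$ denotes $\hat f$. By density, (CT) holds on $C(\mathbb U)$. The model is therefore divisible by Lemma 2(b).

(a) Terms separate the points of $\mathbb U$ and are Lipschitz for $\rho$. So $\rho$ is a continuous metric on a compact space, and it induces the topology.

(b) Let $M$ be divisible. By Lemma 2(a), the axioms hold in $M$. Hence $f\mapsto f^M(x)$ is a point $\iota(x)$ of $\mathbb U$, and $\hat f\circ\iota=f^M$. It follows that $\iota$ is continuous, that it preserves $obs$, and that $G(\hat f\circ\iota)=(G\hat f)\circ\iota$. By density, $\iota$ is a morphism. It is unique because morphisms preserve terms, and terms separate points.

(c) By compactness, $\mathbb U$ has a finite $\eta$-net for every $\eta>0$. Apply Theorem 2 to $\mathbb U$. Every point is then within $3\sqrt\eta/(1-\kappa)$ of a state of the resulting chain. By Lemma 1, a small perturbation of its rates and observables moves its states only slightly. ∎

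Let $N(\epsilon)$ be the least number of states of a finite chain $C$ such that every state of every CTMP is within $\epsilon$ of a state of $C$. Write $\log^*$ for the iterated logarithm.

**Theorem 4.** $N(\epsilon)$ is finite for every $\epsilon>0$, and $\log^*N(\epsilon)=\Theta(\log(1/\epsilon))$ as $\epsilon\to0$. The constants depend only on $\kappa$.

Finiteness was shown in the proof of Theorem 3(c). The two bounds are proved in Appendix A.

*Remark.* The Feller property plays no part in this approximation. Take any jointly measurable Markov semigroup with a measurable observable, and define $\rho$ by the logic. Lemma 2(a) still applies, so the map $\iota$ is still defined and preserves formulas. The same finite chain therefore approximates these processes too.

### 6.3 Completeness

**Theorem 5.** For a term $f$, the following are equivalent:

1. $f\le0$ in every CTMP;
2. $f\le0$ in every finite chain;
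3. $\vdash f\le\epsilon$ for every rational $\epsilon>0$.

*Proof.* Lemma 2(a) shows that 3 implies 1, and 1 clearly implies 2. If 2 holds, then $\hat f\le0$ on a dense subset of $\mathbb U$ by Theorem 3(c), and hence everywhere. Yosida's theorem gives 3. ∎

A single term needs far fewer states than Theorem 4 requires. Write $|f|$ for the length of $f$, with coefficients in binary. Write $\sup f$ for its supremum over all states of all CTMPs.

**Theorem 6.** Let $f$ be a term with $n$ modal subterms, and let $0<\epsilon\le1$. Some chain with at most $B=2^{O(|f|^3)}\epsilon^{-2(n+1)}$ states attains $\sup f$ within $\epsilon$. Moreover, $\sup f$ can be computed within $\epsilon$ in time polynomial in $B$.

The proof is in Appendix B.

## 7 The universal process

### 7.1 One clock determines all the others

On $C(\mathbb U)$, define for every $\gamma>0$
$$G_\gamma=GT_{\beta/\gamma}^{-1},\qquad R_\gamma=G_\gamma/\gamma=G\,(\beta I+(\gamma-\beta)G)^{-1}.$$
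The $G_\gamma$ are Markov operators by Lemma 2(b). The second expression shows that (1) holds. For every CTMP we have
$$G_\gamma(g\circ\iota)=(G_\gamma g)\circ\iota\qquad(g\in C(\mathbb U)).\tag{7}$$
To see this, write $g=T_{\beta/\gamma}f$. Then $g\circ\iota=T_{\beta/\gamma}(f\circ\iota)$, and by (2) both sides of (7) equal $(Gf)\circ\iota$.

**Theorem 7.**

(a) Any two choices of $(\beta,\kappa)$ give uniformly equivalent pseudometrics, with moduli that do not depend on the CTMP.

(b) $\rho(x,y)=0$ if and only if $\overline\delta(x,y)=0$.

(c) Let $g$ be a term and let $\varphi\in L^1(0,\infty)$. The functions
$$\int_0^\infty\varphi(t)P_tg(x)\,dt\qquad\text{and}\qquad V(x)=\sup_\tau\mathbb E^x\!\int_0^\tau c^tg(X_t)\,dt$$
are uniformly continuous for $\rho$, with moduli that do not depend on the CTMP. The supremum is over stopping times.

*Proof.* (a) Let $\rho'$ have parameters $(\beta',\kappa')$. By (7), $\iota$ is also a morphism into the model $(\mathbb U,G_{\beta'},obs)$, so it preserves $\rho'$. On the compact space $\mathbb U\times\mathbb U$, the function $\rho'$ is continuous and vanishes on the diagonal. It is therefore uniformly small where $\rho$ is small. The converse follows by exchanging the parameters.

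(b) This follows from (a) and Theorem 1.

(c) It suffices to approximate each function by functions $w\circ\iota$ with $w\in C(\mathbb U)$, uniformly over all CTMPs. For the first function, use (7) and the density in $L^1$ of linear combinations of exponentials.

For $V$ we use penalisation [2]. Let $w\in C(\mathbb U)$ be the fixpoint of the contraction $w\mapsto R_{\gamma+\lambda}(g+\gamma w^+)$. Then $w\ge-\|g\|/\gamma$. By (1), $w=R_\lambda(g+\gamma w^-)$, where $w^-=w^+-w$. Writing $w$ also for $w\circ\iota$, the strong Markov property gives
$$w(x)=\mathbb E^x\Big[\int_0^\tau c^t(g+\gamma w^-)(X_t)\,dt+c^\tau w(X_\tau)\Big].$$
As $\tau$ is arbitrary, $V\le w+\|g\|/\gamma$. Taking for $\tau$ the first time at which $w(X_t)\le0$ gives $w\le V$. ∎

### 7.2 The shape of the completion

Let $\Sigma=\{G(u):u\in\mathbb U\}$, a compact set of probability measures on $\mathbb U$. Let $p:\mathbb U\to\Sigma$ be the map $p(u)=G(u)$.

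Recall that a metrisable compact convex set is a *simplex* if each point is the barycentre of exactly one probability measure on the extreme points [23]. Up to affine homeomorphism, there is only one such simplex that has more than one point and whose extreme points are dense. It is called the *Poulsen simplex* [22]. The link between simplices and Markov processes is classical [10].

**Theorem 8.**

(a) The map $(obs,p):\mathbb U\to[0,1]\times\Sigma$ is a homeomorphism.

(b) There is a strong Markov process on $\Sigma$, with càdlàg paths and semigroup $(Q_t)$, such that for every CTMP
$$(p\iota)_*P_t(x)=Q_t(p\iota(x)).$$
Moreover, $p\iota(x)=p\iota(y)$ if and only if $\overline\delta(x,y)=0$.

(c) $\Sigma$ is the Poulsen simplex, and its extreme points are the non-branching points of this process.

*Proof.* (a) The map is continuous, and it is injective by the fixpoint equation for $\rho$.

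Take $o\in[0,1]$ and a probability measure $\mu$ on $\mathbb U$. Add to $\mathbb U$ an isolated point $*$ with $obs(*)=o$ and $G(*)=\mu G$. The enlarged model is divisible, with $K_s(*)=\mu K_s$. Its morphism into $\mathbb U$ is the identity on $\mathbb U$, by uniqueness. So it sends $*$ to a point with coordinates $(o,\mu G)$. This shows that the map is onto, and also that $\Sigma$ is convex.

(b) For $f\in C(\mathbb U)$, define the affine function $\langle f\rangle(k)=\int f\,dk$ on $\Sigma$. Thus $\langle f\rangle\circ p=Gf$. For $g\in C(\Sigma)$, put
$$G^\Sigma_\gamma g=\langle T_{\beta/\gamma}^{-1}(g\circ p)\rangle,\qquad\text{so that}\qquad(G^\Sigma_\gamma g)\circ p=G_\gamma(g\circ p).$$
These are Markov operators, and $R^\Sigma_\gamma=G^\Sigma_\gamma/\gamma$ satisfies (1).

For $f\ge0$, equation (1) gives $\gamma R_{\gamma+\beta}Gf=Gf-\beta R_{\gamma+\beta}f\le Gf$. The functions $\langle f\rangle$ with $f\ge0$ separate points, so Ray's theorem provides $(Q_t)$.

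By (7), the right-continuous functions $t\mapsto P_t(g\circ p\iota)(x)$ and $t\mapsto Q_tg(p\iota(x))$ have the same Laplace transform. Hence they are equal.

Suppose that $p\iota(x)=p\iota(y)$. On $\mathbb U$, the function $G_\gamma obs=GT_{\beta/\gamma}^{-1}obs$ factors through $p$. So $G_\gamma obs(x)=G_\gamma obs(y)$ for all $\gamma$, by (7). Letting $\gamma\to\infty$ gives $obs(x)=obs(y)$, and then $\iota(x)=\iota(y)$ by (a). Theorem 7(b) now gives the stated equivalence.

(c) We have $G^\Sigma_\gamma g\to Q_0g$ pointwise as $\gamma\to\infty$. This has two consequences.

- By (2), $\|G_\gamma Gf-Gf\|\le2\beta\|f\|/\gamma$. So $Q_0\langle f\rangle=\langle f\rangle$, which says that $Q_0(k)$ has barycentre $k$.
- If $\nu$ has barycentre $k$, then $\int G^\Sigma_\gamma g\,d\nu=G^\Sigma_\gamma g(k)$, because $G^\Sigma_\gamma g$ is continuous and affine. So $\nu Q_0=Q_0(k)$.

If $k$ is extreme, the first fact gives $Q_0(k)=\delta_k$. Conversely, let $Q_0(k)=\delta_k$ and let $\nu$ have barycentre $k$. By the second fact, $Q_0(k')=\delta_k$ for $\nu$-almost every $k'$. Taking barycentres gives $k'=k$. So $\nu=\delta_k$, and $k$ is extreme.

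Each $k$ is thus the barycentre of $Q_0(k)$, a measure on the extreme points. Any such measure $\nu$ with barycentre $k$ satisfies $\nu=\nu Q_0=Q_0(k)$. Hence $\Sigma$ is a simplex, and it clearly has more than one point.

By (b) with $t=0$, states of CTMPs are sent to non-branching points. These images are dense by Theorem 3(c). ∎

## 8 Discretisation

The classical criterion for convergence of Markov processes is convergence of their semigroups. The pseudometric $\rho$ measures exactly this, once equivalent states have been identified.

**Theorem 9.** Let $M_n$ and $M$ be CTMPs with compact state spaces, and let $\pi_n:E_n\to E$ be continuous. Consider the conditions:

1. $\sup_{a\in E_n}\rho(a,\pi_na)\to0$;
2. $\|obs_n-obs\circ\pi_n\|\to0$, and for all $f\in C(E)$ and $T>0$,
$$\sup_{t\le T}\|P^n_t(f\circ\pi_n)-(P_tf)\circ\pi_n\|\to0.$$

Then 2 implies 1. If $\rho$ separates the points of $E$, the two conditions are equivalent.

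*Proof.* By the Trotter–Kato theorem [11, Theorem 1.6.1], the convergence of semigroups in 2 is equivalent to
$$\|G^{M_n}(f\circ\pi_n)-(Gf)\circ\pi_n\|\to0\quad\text{for all }f\in C(E).\tag{8}$$

Assume 2. The functions $f:E\to[0,1]$ with $[f]_\rho\le1$ form a compact subset of $C(E)$. The operators in (8) are uniformly bounded, so the convergence is uniform on this subset. Lemma 1 gives 1.

Assume 1. Terms are Lipschitz for $\rho$, so $\|f^{M_n}-f^M\circ\pi_n\|\to0$ for every term $f$. Applying this to $obs$, to $f$ and to $\Diamond f$ gives convergence of the observables, and gives (8) for terms. If $\rho$ separates points, then terms are dense in $C(E)$ by the lattice Stone–Weierstrass theorem, and (8) follows. ∎

Now consider the equation $dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t$ on $\mathbb R^d$. For $h=1/N$, the Euler kernel $K_h(x)$ is the law of $x+b(x)h+\sigma(x)B_h$. We regard the scheme as the CTMP with generator $(K_h-I)/h$ and the same observable. Its kernel $G$ runs the ordinary Euler scheme for a geometric number of steps. Write $x_h$ for the state $x$ in this process.

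**Theorem 10.** Suppose that $b$ and $\sigma$ are bounded, with bounded continuous derivatives up to order three. Suppose also that $\sigma\sigma^{\mathsf T}$ is uniformly elliptic and that $obs$ is Lipschitz. Then $\sup_x\rho(x_h,x)\le Ch$, and this order cannot be improved in general.

The proof is in Appendix C. The bound holds simultaneously for all formulas, however deeply their minima and modalities are nested.

## 9 Examples

### 9.1 Brownian motion and $\overline\delta$

Take Brownian motion with a non-constant $L$-Lipschitz observable. Take also any CTMP with a generator of the form $r(K-I)$, such as a finite chain or an Euler scheme. We show that for all its states $a$,
$$\overline\delta(x,a)\ge c\,\inf_{v\in[0,1]}\mathbb E|obs(x+B_1)-v|>0.$$
A similar obstruction for the strict adapted Wasserstein distance is noted in [1].

Put $m(x,a)=\overline\delta(x,a)$. The translation coupling gives $\overline\delta(x,x')\le L|x-x'|$, so $m$ is $L$-Lipschitz in $x$. Let $(X,Y)$ be any coupling of the two laws at time $t$. Then
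$$|m(X,Y)-m(X,a)-m(x,Y)+m(x,a)|\le2L|X-x|\,\mathbf 1_{Y\ne a}.$$
Since $\mathbb P(Y\ne a)\le rt$, Hölder's inequality bounds the mean of the right-hand side by $Ct^{5/4}$. So all couplings have the same cost up to $O(t^{5/4})$.

Let $\bar P_t$ be the semigroup of the two processes run independently. The fixpoint property gives $\bar P_tm\le c^{-t}m+O(t^{5/4})$, uniformly in $(x,a)$. Iterate this $n$ times with $t=1/n$ and let $n\to\infty$. We obtain $m\ge c\,\bar P_1m\ge c\,\bar P_1\delta_0$, which proves the claim.

### 9.2 A law of continuous time

By rescaling time, assume that $\beta=1$. In every CTMP,
$$\Diamond obs-\Diamond\Diamond obs=\int_0^\infty(1-t)e^{-t}P_t\,obs\,dt\le\int_0^1(1-t)e^{-t}dt=\frac1e.$$
The bound is approached by chains whose observable drops from $1$ to $0$ after an Erlang time concentrated near $1$.

For an arbitrary Markov kernel, the same term can equal $1$. By Theorem 5, adding (CT) to the discrete-time axioms makes every rational bound above $1/e$ derivable.

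### 9.3 A new point in the completion

Let a chain flip at rate $n$ between two states with observables $0$ and $1$. By Lemma 1, it converges to the two-state model in which $G$ is always the uniform distribution. This model is divisible, with $K_s=G$.

Its states are not equivalent to states of any CTMP. Indeed, $G_\gamma obs=1/2$ for all $\gamma$, whereas in a CTMP $G_\gamma obs\to obs$. So the CTMPs are dense in $\mathbb U$ but do not fill it.

## 10 Conclusion

Observing a process at an exponential time keeps the behavioural equivalence of [5]. It also provides finite approximation, a compact universal model and a complete axiomatisation.

There are limitations. The pseudometric $\rho$ does not control observations at a fixed time uniformly over all processes, since an observable may have an arbitrarily short spike. Theorem 7 controls time averages and stopping values, but its moduli come from compactness and are not explicit. Completeness holds up to an arbitrary $\epsilon$, as with the Archimedean rule of [12], and we do not know whether exact validity is decidable. We also do not know whether the square root in Theorem 2 is optimal.

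## References

1. D. Bartl, M. Beiglböck, G. Pammer, S. Schrott, X. Zhang. The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135.
2. A. Bensoussan, J.-L. Lions. *Applications of Variational Inequalities in Stochastic Control*. North-Holland, 1982.
3. F. van Breugel, J. Worrell. A behavioural pseudometric for probabilistic transition systems. *Theoret. Comput. Sci.* 331, 2005.
4. L. Chen, F. Clerc, P. Panangaden. Bisimulation for Feller-Dynkin processes. arXiv:1904.00976.
5. L. Chen, F. Clerc, P. Panangaden. A behavioural pseudometric for continuous-time Markov processes. FoSSaCS 2025. arXiv:2501.13008.
6. L. Chen, F. Clerc, P. Panangaden. Two behavioural pseudometrics for continuous-time Markov processes. arXiv:2511.21621.
7. J. Desharnais, V. Gupta, R. Jagadeesan, P. Panangaden. Approximating labelled Markov processes. *Inform. Comput.* 184, 2003.
8. J. Desharnais, V. Gupta, R. Jagadeesan, P. Panangaden. Metrics for labelled Markov processes. *Theoret. Comput. Sci.* 318, 2004.
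9. E. Di Lavore, J. Forster, M. Román. Graded monad coalgebras for continuous-time transition systems. arXiv:2605.06268.
10. E. B. Dynkin. Sufficient statistics and extreme points. *Ann. Probab.* 6, 1978.
11. S. Ethier, T. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.
12. R. Furber, R. Mardare, M. Mio. Probabilistic logics based on Riesz spaces. *Log. Methods Comput. Sci.* 16(1), 2020.
13. R. Getoor. *Markov Processes: Ray Processes and Right Processes*. Springer, 1975.
14. E. Gobet, C. Labart. Sharp estimates for the convergence of the density of the Euler scheme in small time. *Electron. Commun. Probab.* 13, 2008.
15. K. Goodearl. *Partially Ordered Abelian Groups with Interpolation*. AMS, 1986.
16. V. Gupta, R. Jagadeesan, P. Panangaden. Approximate reasoning for real-time probabilistic processes. *Log. Methods Comput. Sci.* 2(1), 2006.
17. D. Hoover, H. J. Keisler. Adapted probability distributions. *Trans. Amer. Math. Soc.* 286, 1984.
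18. G. Hunt. Markoff processes and potentials II. *Illinois J. Math.* 1, 1957.
19. F. Knight. A predictive view of continuous time processes. *Ann. Probab.* 3, 1975.
20. O. Ladyženskaja, V. Solonnikov, N. Ural'ceva. *Linear and Quasi-linear Equations of Parabolic Type*. AMS, 1968.
21. K. Larsen, A. Skou. Bisimulation through probabilistic testing. *Inform. Comput.* 94, 1991.
22. J. Lindenstrauss, G. Olsen, Y. Sternfeld. The Poulsen simplex. *Ann. Inst. Fourier* 28, 1978.
23. R. Phelps. *Lectures on Choquet's Theorem*. 2nd ed., Springer, 2001.
24. V. Pratt. Models of program logics. FOCS 1979.
25. C. Villani. *Optimal Transport: Old and New*. Springer, 2009.
26. K. Yosida. On vector lattice with a unit. *Proc. Imp. Acad. Tokyo* 17, 1941.

## Appendix A. Proof of Theorem 4

**Upper bound.** Put $r=\sqrt\kappa$. We construct Borel partitions of $\mathbb U$ into at most $N_j$ cells of diameter at most $r^j$, starting with $N_0=1$.

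Given the $j$-th partition, matching as much mass as possible within cells gives
$$W(\rho)(\mu,\nu)\le r^j+\sum_D|\mu(D)-\nu(D)|,$$
where $D$ ranges over the cells. Put $\theta=r^{j-1}-r^j$. Classify points by rounding $obs$ to precision $r^{j+1}$ and each $G(\cdot,D)$ to precision $\theta/N_j$. By the fixpoint equation, each class has diameter at most
$$\max\{r^{j+1},\ r^2(r^j+\theta)\}=r^{j+1}.$$
So we may take $N_{j+1}=\lceil(1+r^{-j-1})(1+N_j/\theta)^{N_j}\rceil$.

Since $N_j\ge r^{-j}$, we have $N_{j+1}\le(CN_j)^{CN_j}$ for a constant $C$ depending on $\kappa$. Hence $\log^*N_j=O(j)$. Choosing one point in each cell and applying Theorem 2 gives $N\big(3r^{j/2}/(1-\kappa)\big)\le N_j$.

**Lower bound.** We build a chain with levels $S_0,\dots,S_n$. Put $\theta=1/(n+200)$. The level $S_0$ consists of $200$ absorbing states. Each of these states, and each later level as a whole, receives its own observable from $\{\theta,2\theta,\dots,1\}$.

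Given $S_{j-1}$, form $m=\lfloor|S_{j-1}|/2\rfloor$ disjoint pairs of its states. A greedy choice and Hoeffding's inequality give at least $e^{m/8}$ binary words of length $m$ at mutual Hamming distance at least $m/4$. These words form $S_j$. A word $a$ selects one state from each pair, giving a set $B_a\subset S_{j-1}$. From $a$, the chain jumps at rate $\beta$ to a uniformly chosen element of $B_a$. We have $\log^*|S_n|=\Omega(n)$.

We claim that distinct states of $S_j$ are at distance at least $\epsilon_j=(\kappa/16)^j\theta$. This holds for $j=0$. Assume it for $j-1$, and take $a\ne a'$ in $S_j$.

Different levels are at least $\theta$ apart, so $f=\epsilon_{j-1}\mathbf 1_{B_a}$ has $[f]_\rho\le1$. The restriction of $G(a)$ to $S_{j-1}$ is $q$ times the uniform law on $B_a$, where $q=1/2$ for $j=1$ and $q=1/4$ otherwise. The same holds for $a'$, and at least a quarter of $B_{a'}$ lies outside $B_a$. Therefore
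$$\rho(a,a')\ge\kappa\,(Gf(a)-Gf(a'))\ge\kappa\epsilon_{j-1}/16.$$
This proves the claim, and so $N(\epsilon)\ge|S_n|$ whenever $\epsilon<\epsilon_n/2$. ∎

## Appendix B. Proof of Theorem 6

We use a quantitative form of type elimination [24]. Let $\Diamond g_1,\dots,\Diamond g_n$ be the modal subterms of $f$, inner ones first, and put $g_0=f$. Regard $obs$ and these subterms as variables $z=(o,v_1,\dots,v_n)$. Then $g_i$ becomes a piecewise linear function $\phi_i(z)$. For $i\ge1$, it does not involve $v_i,\dots,v_n$.

Choose a positive integer $L=2^{O(|f|)}$ that bounds the values of all subterms in all models, and the Lipschitz constants of the $\phi_i$ for the maximum norm. Put
$$s=1/\lceil7(n+1)L^{n+2}/\epsilon\rceil,\qquad Z=s^2\mathbb Z^{n+1}\cap\big([0,1]\times[-L,L]^n\big).$$
Then $|Z|\le B$, and $|\phi_i|\le3L^2$ on $Z$. Define $w:Z\to\mathbb R^n$ by $w_i=s\phi_i+(1-s)v_i$.

Call $Y\subseteq Z$ *stable* if, for each $(o,v)\in Y$, the vector $v$ is within $2Ls^2$ of the convex hull of $w(Y)$. A union of stable sets is stable. The greatest stable set $Y^*$ is found by repeatedly deleting points that fail the test, and each test is a linear program. The algorithm returns $\max_{Y^*}\phi_0$.

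In any CTMP, round the vector of values of $(obs,\Diamond g_1,\dots,\Diamond g_n)$ at each state to a nearest point of $Z$. Since $\Diamond g_i=K_s(sg_i+(1-s)\Diamond g_i)$, the rounded vectors form a stable set. Hence $\sup f\le\max_{Y^*}\phi_0+Ls^2$.

Conversely, stability gives a stochastic matrix $K$ on $Y^*$ with $\|v_i-Kw_i\|\le2Ls^2$ for all $i$. Let $C$ be the chain built from $K$ and $s$ in Section 5, with observable $o$. By (5), $\|w_i-\tilde G\phi_i\|\le2Ls$. Also $\|v_i-w_i\|\le4L^2s$. The errors $e_i=\|v_i-(\Diamond g_i)^C\|$ therefore satisfy
$$e_i\le6L^2s+L\max_{j<i}e_j,$$
so that $e_i\le6iL^{i+1}s$. It follows that $\|\phi_0-f^C\|\le6nL^{n+2}s$. The two errors add up to at most $\epsilon$. ∎

## Appendix C. Proof of Theorem 10

Constants $C$ do not depend on $h$ or $x$. Let $p_t(x,y)$ be the transition density of the diffusion, and let $p^h_t(x,y)$ be the density of $K_h^n(x)$ for $t=nh$. Put $\Gamma_t=t^{-d/2}\exp(-|x-y|^2/(Ct))$. For $0<t\le1$,
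$$|\nabla_xp_t|\le Ct^{-1/2}\Gamma_t,\qquad|\partial_tp_t|\le Ct^{-1}\Gamma_t,\qquad|p_t-p_t^h|\le Ch\,t^{-1/2}\Gamma_t.$$
The first two bounds are classical [20, Chapter IV, §13]. The third is [14, Theorem 2.3].

The first bound and the semigroup law give $\|\nabla P_tf\|\le C\min\{t,1\}^{-1/2}\|f\|$. So $Gf$ is $C$-Lipschitz whenever $0\le f\le1$. The fixpoint equation then gives $\rho(x,y)\le C|x-y|$ on the diffusion.

Fix $f:\mathbb R^d\to[0,1]$ with $[f]_\rho\le1$, so that $f$ is $C$-Lipschitz. Integrate the second and third bounds against $|f(y)-f(x)|$. This gives
$$\|\partial_tP_tf\|\le C\min\{t,1\}^{-1/2},\qquad\|K_h^nf-P_{nh}f\|\le Ch\quad(n\le N),$$
where the first estimate extends to $t>1$ by the semigroup law.

We also have $\|K_h^Ng-P_1g\|\le Ch\|g\|$ for all bounded $g$. Telescoping over blocks of $N$ steps gives $\|K_h^nf-P_{nh}f\|\le Ch(1+nh)$ for all $n$.

The kernel of the scheme is $G^h=\mathbb E[K_h^\nu]$, where $\mathbb P(\nu\ge n)=(1+\beta h)^{-n}$. As $\mathbb E[\nu h]=1/\beta$, we obtain $\|G^hf-\mathbb E[P_{\nu h}f]\|\le Ch$. Next,
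$$\mathbb E[P_{\nu h}f]-Gf=\int_0^\infty\partial_tP_tf\cdot\big(\mathbb P(\nu h>t)-e^{-\beta t}\big)\,dt.$$

Put $\beta_h=h^{-1}\ln(1+\beta h)$. Then $\beta_h\ge\ln(1+\beta)$ and $0\le\beta-\beta_h\le\beta^2h/2$. The probability $\mathbb P(\nu h>t)$ lies between $e^{-\beta_ht}/(1+\beta h)$ and $e^{-\beta_ht}$. So the bracket is at most $Ch(1+t)(1+\beta)^{-t}$ in absolute value, and the integral is $O(h)$.

Thus $\|G^hf-Gf\|\le Ch$. Lemma 1, applied to the identity map, gives the upper bound.

For sharpness, take Brownian motion with $obs(x)=(1+\cos x)/2$. At $x=0$, the value of $\Diamond obs$ is $\frac12+\frac{\beta}{2(\beta+\theta)}$. Here $\theta=1/2$ for Brownian motion, and $\theta=(1-e^{-h/2})/h=1/2-h/8+O(h^2)$ for the scheme. The two values differ by a quantity of exact order $h$. ∎
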